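\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Epar}{E^{\mathrm{par}}}
\newcommand{\Ehyp}{E^{\mathrm{hyp}}}
\newcommand{\Eell}{E^{\mathrm{ell}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kronecker limit formulas for individual Eisenstein series of an arbitrary Fuchsian group}
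\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kronecker's limit formula gives the first Taylor coefficients at $s=0$ of the Eisenstein series of the modular group. We determine the behaviour at $s=0$ of the parabolic, hyperbolic and elliptic Eisenstein series of a single cusp, geodesic or point, for every Fuchsian group of finite covolume. In the presence of cusps the answer is governed by the modular units whose leading coefficients at all cusps have absolute value one. If these units are constant, we obtain limit formulas for all three series. They include the second order coefficient of the hyperbolic series, asked for by von Pippich, Schwagenscheidt and V\"olz. Otherwise the leading Laurent coefficients are built from the logarithms of these units. The first case is generic in every Teichm\"uller space, but for $\Gamma_0(N)$ all three series can have poles of arbitrarily high order. This settles a question of Jorgenson, von Pippich and Smajlovi\'c.
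\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\PSL_2(\R)$ be a Fuchsian group of finite covolume. A cusp $\fa$ with scaling matrix $\sigma_\fa$ gives rise to the parabolic Eisenstein series
\[
\Epar_\fa(z,s)=\sum_{\gamma\in\Gamma_\fa\backslash\Gamma}\Im(\sigma_\fa^{-1}\gamma z)^s,\qquad z=x+iy\in\H,\ \Re(s)>1 .
\]
For $\Gamma=\PSL_2(\Z)$ we call it $E(z,s)$, and Kronecker's limit formula reads
\begin{equation}\label{classical}
E(z,s)=1+\log\left(y|\eta(z)|^4\right)\cdot s+O(s^2).
\end{equation}
Now let $c$ be an oriented geodesic in $\H$ which is closed in $\Gamma\backslash\H$ or joins two cusps, and let $w\in\H$. The associated hyperbolic and elliptic Eisenstein series are
\[
\Ehyp_c(z,s)=\sum_{\gamma\in\Gamma_c\backslash\Gamma}\cosh(d(\gamma z,c))^{-s},\qquad
\Eell_w(z,s)=\sum_{\gamma\in\Gamma_w\backslash\Gamma}\sinh(d(\gamma z,w))^{-s}.
\]
Here $d$ is the hyperbolic distance, $\Gamma_c$ and $\Gamma_w$ are the stabilizers, and $z\notin\Gamma w$ in the second series. Their meromorphic continuation is due to Jorgenson, Kramer and von Pippich \cite{JKvP} for closed $c$, and to von Pippich \cite{vP}, respectively.

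Less is known about the point $s=0$. Von Pippich \cite{vP} found a limit formula for the difference of $\Eell_w$ and a sum of products of parabolic Eisenstein series. To pass from this to $\Eell_w$ itself, Jorgenson, von Pippich and Smajlovi\'c assume that all $\Epar_\fa$ are holomorphic at $s=0$, and they ask whether this is always true \cite[\S1.4]{JvPS15}. They also ask for the expansions of the hyperbolic series and of the vector of parabolic series of a general group \cite[\S1.3]{JvPS15}. Von Pippich, Schwagenscheidt and V\"olz \cite{vPSV} treated $\Gamma_0(N)$ with $N$ squarefree, after averaging over all cusps, or over all geodesics or Heegner points of one discriminant. Their limit functions are logarithms of Borcherds products. For closed geodesics these functions vanish, and they pose the problem of finding the second order coefficient \cite[Remark 5.7]{vPSV}; see also \cite[Appendix B]{Mat}. Further work on these series is contained in the theses \cite{Voe} and \cite{Kle}.

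The aim of this article is to answer these questions for all $\Gamma$ and without averaging. We start with the modular group. Let $d\ell$ be the hyperbolic arc length, and let $\Pi(r)=\arcsin(1/\cosh r)$ be Lobachevsky's angle of parallelism. Integrals along geodesics joining two cusps are regularized as in Section \ref{sec periods}.

\begin{theorem}\label{thm modular}
For $\Gamma=\PSL_2(\Z)$ we have
\[
\Ehyp_c(z,s)=-\frac12\Bigg(\int_{\Gamma_c\backslash c}\log|j(z)-j(w)|\,d\ell(w)+\sum_{\gamma\in\Gamma_c\backslash\Gamma}\Pi(d(\gamma z,c))^2\Bigg)\cdot s^2+O(s^3).
\]
\end{theorem}

With several cusps an obstruction appears. By a \emph{form of weight $k$} we mean a holomorphic function $f$ on $\H$ such that $y^{k/2}|f|$ is $\Gamma$-invariant. As for the Borcherds products in \cite{vPSV}, its multiplier is unitary but may have infinite order. We call $f$ \emph{normalized} if its leading coefficient at \emph{every} cusp has absolute value $1$, that is, if
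\[
\log\big|(f|_k\sigma_\fa)(z)\big|=n_\fa y+o(1)\qquad(y\to\infty)
\]
with real numbers $n_\fa$. A \emph{Kronecker unit} is a normalized form of weight $0$ without zeros. A group with at least one cusp is called \emph{regular} if its Kronecker units are constant, and \emph{irregular} otherwise. Groups with one cusp are regular, whereas $\eta(z)\eta(6z)/\eta(2z)\eta(3z)$ is a Kronecker unit for $\Gamma_0(6)$.

\begin{theorem}\label{thm regular}
Let $\Gamma$ be regular. Up to constants of absolute value $1$, there is a unique normalized form $f_\Gamma$ of weight $2$ without zeros, and a unique normalized form $H_w$ of weight $0$ with zeros of order $|\Gamma_w|$ on $\Gamma w$ and no others. Every $\Epar_\fa(z,s)$ is holomorphic at $s=0$, and
\begin{align*}
\sum_\fa\Epar_\fa(z,s)&=1+\log\left(y|f_\Gamma(z)|\right)\cdot s+O(s^2),\\
\Ehyp_c(z,s)&=-\frac12\Bigg(\int_{\Gamma_c\backslash c}\log|H_w(z)|\,d\ell(w)+\sum_{\gamma\in\Gamma_c\backslash\Gamma}\Pi(d(\gamma z,c))^2\Bigg)\cdot s^2+O(s^3),\\
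|\Gamma_w|\,\Eell_w(z,s)&=-\log|H_w(z)|\cdot s+O(s^2).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm irregular}
Let $\Gamma$ be irregular. There are an integer $m=m(\Gamma)\geq1$, Kronecker units $f_\fa$, and a finite sum $B(z,w)=\sum_i\pm\log|f_i(z)|\log|f_i(w)|$ with Kronecker units $f_i$, such that
\begin{align*}
\Epar_\fa(z,s)&=\log|f_\fa(z)|\cdot s^{-m}+O(s^{1-m}),\\
\Ehyp_c(z,s)&=\pi\int_{\Gamma_c\backslash c}B(z,w)\,d\ell(w)\cdot s^{2-m}+O(s^{3-m}),\\
|\Gamma_w|\,\Eell_w(z,s)&=2\pi B(z,w)\cdot s^{1-m}+O(s^{2-m}).
\end{align*}
These leading coefficients are non-zero functions of $z$ for some cusp $\fa$, some closed geodesic $c$ and some point $w$, respectively.
\end{theorem}

So regularity is equivalent to the holomorphy of all parabolic series at $s=0$, to the vanishing of all elliptic series there, and to the double vanishing of all hyperbolic series. We put $m(\Gamma)=0$ for regular groups. Cocompact groups are treated in Theorem \ref{thm cocompact}. The next result says which case occurs. Let $\omega(N)$ be the number of primes dividing $N$.

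\begin{theorem}\label{thm which}
\begin{enumerate}
\item If $N>1$ and $\Gamma(N)\subset\Gamma\subset\Gamma_0(N)$, then $m(\Gamma)=\omega(N)-1$.
\item In the Teichm\"uller space of any signature with cusps, the irregular groups form a nowhere dense real analytic subset.
\item There are irregular groups which are not arithmetic.
\end{enumerate}
\end{theorem}

For squarefree level the leading terms are completely explicit.

\begin{theorem}\label{thm level N}
Let $\Gamma=\Gamma_0(N)$ with $N$ squarefree and $\omega=\omega(N)\geq2$. Put
\[
u_N(z)=\sum_{k\mid N}\mu(k)\log|\eta(kz)|,\qquad C_N=\frac{48}{2^{\omega}\prod_{p\mid N}(p-1)\log p}.
\]
Then
\begin{align*}
\Ehyp_c(z,s)&=C_N\,u_N(z)\int_{\Gamma_c\backslash c}u_N\,d\ell\cdot s^{3-\omega}+O(s^{4-\omega}),\\
|\Gamma_w|\,\Eell_w(z,s)&=2C_N\,u_N(z)u_N(w)\cdot s^{2-\omega}+O(s^{3-\omega}).
\end{align*}
\end{theorem}

Thus elliptic series have non-constant values at $s=0$ for $N=6$ and poles for $N=30$, and hyperbolic series of closed geodesics have poles for $N=210$. The assertions that these series are always holomorphic, or vanish, at $s=0$, made in passing in \cite[\S1.2]{JvPS15} and in the introduction of \cite{vPSV}, therefore need a hypothesis. The theorems of \cite{vPSV} on averaged series are not affected.

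The proofs have three steps.
\begin{enumerate}
\item We show that the leading coefficient of a pole of the resolvent kernel $G_s(z,w)$ at $s=0$ consists of logarithms of Kronecker units, and that a non-constant unit forces a pole.
\item We write the three series as a constant term, a geodesic period and a value of $G_s$, up to series which converge at $s=0$. In the elliptic case such a relation is due to von Pippich \cite[\S7]{vP}, and an integral representation of $\Ehyp_c$ by a different kernel is given in \cite{JvPS16}.
\item We identify the Laurent coefficients by their behaviour at the cusps.
\end{enumerate}
The tools are classical, and for $\Gamma_0(N)$ the pole of the parabolic series can also be read off from the known scattering matrix \cite[Chapter 11]{Hej}. We do not represent the second order coefficient as a theta lift, as envisaged in \cite{vPSV}, and we prove nothing about the arithmetic nature of its values.

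Section \ref{sec prelim} collects the facts we need. In Section \ref{sec resolvent} we study $G_s$ at $s=0$ and prove Theorem \ref{thm which}. Section \ref{sec periods} contains the second step, and the limit formulas are derived in Section \ref{sec KLF}.

\section{Preliminaries}\label{sec prelim}

\subsection{Parabolic Eisenstein series}
Let $V$ be the area of $\Gamma\backslash\H$. The letters $\fa,\fb$ run through representatives of the $h\geq0$ cusps, and $\sigma_\fa^{-1}\Gamma_\fa\sigma_\fa$ is generated by $z\mapsto z+1$. We write $e(z)=e^{2\pi iz}$ and $\Delta=-y^2(\partial_x^2+\partial_y^2)$. By Selberg's theory \cite[Chapters 3 and 6]{Iwa}, the series $\Epar_\fa(z,s)$ is meromorphic in $s\in\C$, is an eigenfunction of $\Delta$ with eigenvalue $s(1-s)$, and satisfies
\begin{equation}\label{E cusp}
\Epar_\fa(\sigma_\fb z,s)=\delta_{\fa\fb}y^s+\varphi_{\fa\fb}(s)y^{1-s}+O(e^{-2\pi y}).
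\end{equation}

\subsection{The resolvent kernel}
Let $F$ be the Gauss hypergeometric function. The free resolvent kernel is the Legendre function $g_s(r)=\frac1{2\pi}Q_{s-1}(\cosh r)$, that is,
\begin{equation}\label{free}
g_s(r)=\kappa(s)\cosh(r)^{-s}F\left(\tfrac s2,\tfrac{s+1}2;s+\tfrac12;\cosh(r)^{-2}\right),\qquad
\kappa(s)=\frac{\Gamma(s)}{2^{s+1}\sqrt\pi\,\Gamma(s+\frac12)}.
\end{equation}
For $\Re(s)>1$ put $G_s(z,w)=\sum_{\gamma\in\Gamma}g_s(d(z,\gamma w))$. We use the following standard facts, for which we refer to \cite{Fay} and \cite[Chapters 5--7]{Iwa}.

The difference $G_s-G_2$ extends to a meromorphic function of $s\in\C$ with values in the continuous functions on $\H\times\H$. The kernel $G_s$ is symmetric, $\Gamma$-invariant in both variables, and real for real $s$. As a distribution in $z\in\H$ it satisfies
\begin{equation}\label{G PDE}
(\Delta-s(1-s))G_s(\,\cdot\,,w)=\sum_{\gamma\in\Gamma}\delta_{\gamma w}.
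\end{equation}
The function $G_s+1/(Vs(1-s))$ is holomorphic at $s=1$, and
\begin{equation}\label{G FE}
G_s(z,w)=G_{1-s}(z,w)+\frac1{2s-1}\sum_\fa\Epar_\fa(z,s)\Epar_\fa(w,1-s).
\end{equation}
Finally, for fixed $w$ and $y\to\infty$,
\begin{equation}\label{G cusp}
G_s(\sigma_\fa z,w)=\frac{\Epar_\fa(w,s)}{2s-1}\,y^{1-s}+O(e^{-2\pi y}).
\end{equation}

In \eqref{E cusp} and \eqref{G cusp} the $n$-th Fourier coefficient, $n\neq0$, is a multiple of $\sqrt yK_{s-1/2}(2\pi|n|y)$ for large $y$. Comparing it with its value at a fixed large height shows that the error terms are uniform for $s$ in compact sets free of poles. By Cauchy's formula we may therefore pass to Laurent coefficients in both expansions.

\subsection{Kronecker units}
Assume $h\geq1$. Let $\U$ be the space of $\Gamma$-invariant harmonic functions $u\colon\H\to\R$ such that
\[
u(\sigma_\fa z)=n_\fa(u)\,y+O(e^{-2\pi y})\qquad\text{for all }\fa .
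\]
Every real harmonic function on $\H$ is of the form $\log|f|$ with $f$ holomorphic, and a periodic harmonic function tending to $0$ decays exponentially. Hence $\U$ is the set of functions $\log|f|$ for Kronecker units $f$, and $\Gamma$ is regular exactly if $\U=0$.

\begin{lemma}\label{lem green}
Let $u\in\U$. If all $n_\fa(u)$ vanish, then $u=0$. If $v$ is a $\Gamma$-invariant harmonic function with $v(\sigma_\fa z)=\alpha_\fa+\beta_\fa y+O(e^{-2\pi y})$, then $\sum_\fa n_\fa(u)\alpha_\fa=0$. In particular $\sum_\fa n_\fa(u)=0$ and $\dim\U\leq h-1$.
\end{lemma}

\begin{proof}
The first claim is the maximum principle. For the second, apply Green's formula to $\Gamma\backslash\H$ with the cusps cut off at height $Y$. The cusp $\fa$ contributes $\int_0^1(v\,\partial_yu-u\,\partial_yv)\,dx=n_\fa(u)\alpha_\fa+o(1)$ as $Y\to\infty$. For the last claim take $v=1$.
\end{proof}

\begin{lemma}\label{lem period}
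For every non-zero $u\in\U$ there is a closed geodesic $c$ with $\int_{\Gamma_c\backslash c}u\,d\ell\neq0$.
\end{lemma}

\begin{proof}
After conjugation we may assume that $\infty$ is a cusp with trivial scaling matrix and $n_\infty(u)\neq0$. Choose an element of $\Gamma$ with bottom row $(a,b)$, $a>0$, and multiply it on the left by the translation $z\mapsto z+k$. The resulting element $\gamma_k$ has the same bottom row and trace $\tau=ak+O(1)$. For large $k$ it is hyperbolic, and in the coordinate $\xi=az+b$ its axis $c$ has the equation $|\xi|^2-\tau\Re(\xi)+1=0$. Let $z_k\in c$ be the point with $|\xi|=1$. Then $z_k$ and $\gamma_kz_k$ both have imaginary part $a^{-1}\sqrt{1-4/\tau^2}$, so the arc between them is the part of the semicircle $c$ above this height.

On this arc $u=n_\infty(u)y+O(1)$, uniformly in $k$. The arc has hyperbolic length $O(\log k)$, while $\int y\,d\ell$ is its Euclidean length, which is asymptotic to $\pi k/2$. Hence the integral of $u$ over the arc is non-zero for large $k$. It is an integer multiple of the integral over $\Gamma_c\backslash c$.
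\end{proof}

\section{The resolvent kernel at $s=0$}\label{sec resolvent}

In this section $h\geq1$.

\subsection{The order of the pole}
We now define $m=m(\Gamma)\geq0$ as the smallest integer such that all $s^m\Epar_\fa(z,s)$ are holomorphic at $s=0$.

\begin{proposition}\label{prop pole}
We have $m=0$ if and only if $\Gamma$ is regular, and then $G_s$ is holomorphic at $s=0$. If $m\geq1$, then
\[
G_s(z,w)=B(z,w)s^{-m}+O(s^{1-m})
\]
with a non-zero symmetric tensor $B\in\U\otimes\U$, and the coefficient of $s^{-m}$ in each $\Epar_\fa$ lies in $\U$.
\end{proposition}

\begin{proof}
If $G_s$ is holomorphic at $s=0$, then $m=0$ by \eqref{G cusp}. Suppose that $G_s$ has a pole of order $m'\geq1$ with leading coefficient $B$. Then $B$ is real, symmetric and continuous, and \eqref{G PDE} shows that it is harmonic in each variable. By \eqref{G cusp} we have $m\leq m'$ and
\[
B(\sigma_\fa z,w)=-e_\fa(w)\,y+O(e^{-2\pi y}),
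\]
where $e_\fa$ is the coefficient of $s^{-m'}$ in $\Epar_\fa$. So $B(\,\cdot\,,w)\in\U$ for all $w$. Since $B$ is symmetric and $\U$ has finite dimension, we get $B\in\U\otimes\U$, and therefore $e_\fa\in\U$. As $B\neq0$, the group is irregular, and some $e_\fa$ is non-zero by Lemma \ref{lem green}. Thus $m=m'$.

It remains to show that $m=0$ implies $\U=0$. In this case $v=\Epar_\fa(\,\cdot\,,0)$ is harmonic, with constant term $\delta_{\fa\fb}+\varphi_{\fa\fb}(0)y$ at $\fb$. Lemma \ref{lem green} gives $n_\fa(u)=0$ for all $u\in\U$ and all $\fa$, so $\U=0$.
\end{proof}

\subsection{Congruence subgroups}

\begin{proposition}\label{prop level N}
Let $N$ be squarefree with $\omega=\omega(N)\geq2$. Then $m(\Gamma_0(N))=\omega-1$ and $B(z,w)=\pi^{-1}C_N\,u_N(z)u_N(w)$.
\end{proposition}

\begin{proof}
The divisors of $N$ form a group under $k\star k'=kk'/(k,k')^2$, with characters $\chi_t(k)=\mu((k,t))$ for $t\mid N$. The Atkin--Lehner involutions $W_k$ are scaling matrices for the $2^\omega$ cusps $W_k\infty$, and $E(k'W_kz,s)=E((k\star k')z,s)$. Put
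\[
F_t(z,s)=\sum_{k\mid N}\chi_t(k)E(kz,s),\qquad
A_t(s)=\sum_{k\mid N}\chi_t(k)k^s=\prod_{p\mid t}(1-p^s)\prod_{p\mid N/t}(1+p^s).
\]
The coefficient of $y^s$ in $F_t(W_kz,s)$ is $\chi_t(k)A_t(s)$. A bounded eigenfunction of $\Delta$ with $\Re(s)>1$ vanishes, so $F_t=A_t\sum_k\chi_t(k)\Epar_{W_k\infty}$. Moreover, $E(w,s)=\varphi(s)E(w,1-s)$ with
\[
\varphi(s)=\frac{\sqrt\pi\,\Gamma(s-\frac12)\zeta(2s-1)}{\Gamma(s)\zeta(2s)}=-\frac\pi3s+O(s^2).
\]
By orthogonality of the $\chi_t$, the functional equation \eqref{G FE} becomes
\begin{equation}\label{G level N}
G_s(z,w)=G_{1-s}(z,w)+\frac1{2^\omega(2s-1)\varphi(s)}\sum_{t\mid N}\frac{F_t(z,s)F_t(w,s)}{A_t(s)A_t(1-s)}.
\end{equation}
We insert \eqref{classical}. Since $V=\frac\pi3\prod_{p\mid N}(1+p)$, the term $t=1$ equals $1/(Vs)+O(1)$, and its pole cancels that of $G_{1-s}$. For $t>1$ we have $F_t=O(s)$, and $A_t$ has a zero of order $\omega(t)$, so the corresponding term is $O(s^{1-\omega(t)})$. Hence only $t=N$ contributes to the coefficient of $s^{1-\omega}$.

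As $\omega\geq2$, both $\sum_{k\mid N}\mu(k)$ and $\sum_{k\mid N}\mu(k)\log k$ vanish. Thus $F_N(z,s)=4u_N(z)s+O(s^2)$, while
\[
A_N(s)A_N(1-s)=s^\omega\prod_{p\mid N}(p-1)\log p+O(s^{\omega+1}).
\]
This gives the stated coefficient. It is non-zero because $u_N(z)\sim-\frac\pi{12}A_N(1)y$ as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm which} (1)]
If $\Gamma'\subset\Gamma$ has finite index, the resolvent kernel of $\Gamma$ is a finite sum of translates of that of $\Gamma'$. So $m(\Gamma)\leq m(\Gamma')$ by Proposition \ref{prop pole}. Applying Proposition \ref{prop level N} to the product of the primes dividing $N$, we get $m(\Gamma_0(N))\geq\omega(N)-1$; for $\omega(N)=1$ this is trivial. It remains to prove $m(\Gamma(N))\leq\omega(N)-1$.

For $v\in(\Z/N\Z)^2$ of order $N$ let $Z_v=\sum_{(a,b)\equiv v}y^s|az+b|^{-2s}$, and let $Z_v^*$ be the subsum over coprime pairs. Each parabolic Eisenstein series of $\Gamma(N)$ is a constant multiple of some $N^{-s}Z_v^*$. M\"obius inversion gives
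\[
Z_v^*=\frac1{|(\Z/N\Z)^\times|}\sum_{\chi\bmod N}\frac1{L(2s,\chi)}\sum_{t\in(\Z/N\Z)^\times}\chi(t)Z_{tv},
\]
and only even $\chi$ contribute since $Z_{-v}=Z_v$. As $v\neq0$, the theta series with Mellin transform $\pi^{-s}\Gamma(s)Z_v$ has no constant term. So $\Gamma(s)Z_v$ is holomorphic at $s=0$, and $Z_v$ vanishes there.

Write $L(s,\chi)=L(s,\chi^*)\prod_{p\mid N}(1-\chi^*(p)p^{-s})$ with $\chi^*$ primitive. If $\chi^*$ is trivial, this has a zero of order $\omega(N)$ at $s=0$. Otherwise $L(s,\chi^*)$ has a simple zero and at least one of the Euler factors is $1$, so the order is at most $\omega(N)$. Hence $Z_v^*$ has a pole of order at most $\omega(N)-1$.
\end{proof}

\subsection{Generic groups}
Let $X$ be the compact Riemann surface obtained from $\Gamma\backslash\H$ by adding the cusps $x_\fa$, and let $\D$ be the unit disc. Sending $e(z)$ to the class of $\sigma_\fa z$ defines a holomorphic map $\pi_\fa\colon\D\to X$ which takes only $0$ to a cusp. Given a local coordinate $\xi_\fa$ near $x_\fa$, put $r_\fa=|(\xi_\fa\circ\pi_\fa)'(0)|>0$.

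Let $g_X$ be the symmetric Green function of $X$ for some smooth volume form, scaled so that $g_X(x,x')+\log|\xi_\fa(x)-\xi_\fa(x')|$ is smooth. Let $g_\fa$ be the value of this smooth function at $(x_\fa,x_\fa)$. On $\R^h_0=\{n\in\R^h:\sum n_\fa=0\}$ we define the symmetric bilinear form
\[
R(n,n')=\sum_{\fa\neq\fb}n_\fa n'_\fb\,g_X(x_\fa,x_\fb)+\sum_\fa n_\fa n'_\fa(g_\fa-\log r_\fa).
\]

\begin{lemma}\label{lem R}
The group $\Gamma$ is regular if and only if $R$ is non-degenerate.
\end{lemma}

\begin{proof}
For $n\in\R^h_0$ the function $v_n=\sum_\fa n_\fa g_X(\,\cdot\,,x_\fa)$ is harmonic away from the cusps, and
\begin{equation}\label{vn}
v_n(\sigma_\fa z)=2\pi n_\fa y+\alpha_\fa+O(e^{-2\pi y}),\qquad R(n,n')=\sum_\fa n'_\fa\alpha_\fa .
\end{equation}
Every element of $\U$ differs from some $v_n$ by a bounded harmonic function, hence by a constant. On the other hand, $v_n$ lies in $\U+\R$ exactly if all $\alpha_\fa$ are equal, that is, if $n$ is in the kernel of $R$.
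\end{proof}

Formula \eqref{vn} also shows that $R$ does not depend on the choices made.

\begin{lemma}\label{lem schwarz}
Let $f\colon\D\to X$ be holomorphic with $f(0)=x_\fa$, and assume that $f(\D\setminus\{0\})$ contains no cusp and no elliptic point. Then $|(\xi_\fa\circ f)'(0)|\leq r_\fa$.
\end{lemma}

\begin{proof}
We may assume that the derivative is non-zero. Then $f$ maps a small loop around $0$ to a simple loop around $x_\fa$. By covering theory $f=\pi_\fa\circ\tilde f$ for a holomorphic map $\tilde f\colon\D\to\D$ fixing $0$. Now apply the Schwarz lemma.
\end{proof}

For $\Gamma(2)$, whose Hauptmodul is $\lambda(z)=16e(z/2)+\dots$, this is a classical theorem of Hurwitz:
\begin{equation}\label{hurwitz}
|f'(0)|\leq16|a|\quad\text{if $f\colon\D\to\C\setminus\{a\}$ is holomorphic and $f^{-1}(0)=\{0\}$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm which} (2)]
Over Teichm\"uller space the marked surfaces $X$ form a holomorphic family, and the Fuchsian groups and their uniformizing maps vary real analytically (see \cite{AB} and \cite{Nag}). By Cauchy's formula so do the numbers $r_\fa$. The function $v_n$ is the real part of the integral of the differential of the third kind with residues $-n_\fa$ and imaginary periods, so it varies real analytically as well. Hence $\det R$ is a real analytic function on a connected manifold, and by Lemma \ref{lem R} it suffices to find one regular group of each signature. We may assume $h\geq2$. By uniformization we are free to place the cusps and elliptic points on $X$.

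Suppose first that $X$ has genus $0$ and $h=3$. Put the cusps at $0,1,\infty$, with coordinates $\xi$, $1-\xi$, $1/\xi$, and the elliptic points in the interval $(2,3)$. Then $R(n,n)=-\sum n_\fa^2\log r_\fa$. We apply Lemma \ref{lem schwarz} to the Riemann maps of the complements of the arcs $[1,\infty]$, $[2,\infty]\cup[-\infty,0]$ and $[0,3]$ in the sphere. This gives $r_0\geq4$, $r_1\geq2$ and $r_\infty\geq4/3$, so $R$ is negative definite.

In all other cases fix $X$, the elliptic points, and $\lceil h/2\rceil$ disjoint coordinate discs $|\xi|<1$ free of elliptic points. In the $i$-th disc put a cusp $\fa_i$ at $\xi=0$ and, if $i\leq h/2$, a second cusp $\fb_i$ at $\xi=\eps$. We let $\eps\to0^+$.

The disc slit along $[\eps,1)$ has conformal radius $4\eps/(1+\eps)^2$ at $0$. Using this and a similar slit disc around $\eps$, Lemma \ref{lem schwarz} gives $r_\fa\geq(4+o(1))\eps$ for the paired cusps. For an unpaired cusp it gives $r_\fa\geq1$. For the vectors $d_i=[\fa_i]-[\fb_i]\in\R^h_0$ we thus have
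\[
R(d_i,d_i)=-\log\frac{r_{\fa_i}r_{\fb_i}}{\eps^2}+O(\eps)\leq-\log16+o(1),\qquad R(d_i,d_j)=O(\eps)\quad(i\neq j).
\]
This settles the case $h=2$.

For $h\geq3$ we also need upper bounds. If $X$ has positive genus, we lift $\pi_\fa$ to the universal cover of $X$, viewed as a domain in $\C$. If $X$ has genus $0$, then $h\geq4$, and we identify the complement of the centre of another disc with $\C$. In both cases we obtain a map $\D\to\C$ which takes only $0$ to a point over a cusp. So \eqref{hurwitz} gives $r_\fa=O(\eps)$ for the paired cusps and $r_\fa=O(1)$ for an unpaired one.

The vectors $n\in\R^h_0$ supported on the $\fa_i$ form a complement to the span of the $d_i$. For such vectors our bounds give
\[
R(d_i,n)=O(1),\qquad R(n,n')=\log(1/\eps)\sum_{i\leq h/2}n_{\fa_i}n'_{\fa_i}+O(1).
\]
The last sum is a positive definite form on this complement. The block $(R(d_i,d_j))$ has a bounded inverse, so its Schur complement is positive definite for small $\eps$. Hence $R$ is non-degenerate.
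\end{proof}

\begin{proof}[Proof of Theorem \ref{thm which} (3)]
Consider tori with two cusps and no elliptic points, and let $n=(1,-1)$. We have just seen that $R(n,n)<0$ if the cusps are close to each other. Now let $X=\C/(\Z+iT\Z)$ with cusps $0$ and $iT/2$. In the flat coordinate $r_\fa\leq16$ by \eqref{hurwitz}. Up to a constant,
\[
v_n(x+it)=-\pi|t|-\sum_{k\in\Z}(-1)^k\log\left|1-e^{2\pi ix-2\pi|t-kT/2|}\right|\qquad(|t|\leq T/2),
\]
so \eqref{vn} gives $R(n,n)\geq\pi T/2-O(1)$. Thus $R(n,n)$ takes both signs. Its zero set disconnects a manifold of dimension four and is therefore uncountable, while only countably many points belong to arithmetic groups.
\end{proof}

\section{Eisenstein series as periods of the resolvent kernel}\label{sec periods}

By \eqref{G cusp} the parabolic series is a constant term of $G_s$. We now give the corresponding statements for the other two series.

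If $c$ joins two cusps, then $\Gamma_c$ is trivial, and each end of $c$ is $\Gamma$-equivalent to the image of a vertical ray under some $\sigma_\fa$. Suppose that a function on $c$ equals $\beta y^{1-s}+O(e^{-2\pi y})$ on such a ray. We regularize its integral by replacing $\int_Y^\infty\beta y^{1-s}\,dy/y$ with $\beta Y^{1-s}/(s-1)$. This is independent of $Y$ and changes nothing for $\Re(s)>1$. In the limit formulas it is used with $s=0$, where it means cutting off at height $Y$, subtracting $\beta Y$ and letting $Y\to\infty$.

By \eqref{G cusp} and the symmetry of $G_s$, the integral $\int_{\Gamma_c\backslash c}G_s(z,w)\,d\ell(w)$ is then meromorphic in $s$. If $s^mG_s$ is holomorphic at $s=0$, the coefficient of $s^{-m}$ in this integral is the integral of the coefficient of $s^{-m}$ in $G_s$. The same holds for closed $c$, without regularization. The case $z\in\Gamma c$ is allowed, since the singularities of $G_s$ are logarithmic.

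We put
\[
\Phi_s(t)=F\left(\tfrac s2,\tfrac s2;s+\tfrac12;t\right)-1,\qquad \rho(s)=\frac{\Gamma(s/2)^2}{4\sqrt\pi\,\Gamma(s+\frac12)}.
\]

\begin{lemma}\label{lem Phi}
For real $t\leq1$ the function $\Phi_s(t)$ is holomorphic in $\Re(s)>-1/2$ and is $O(s^2)$ at $s=0$. For $|t|\leq1$ we have $\Phi_s(t)=O(|t|)$, locally uniformly in $s$. For $0\leq t\leq1$ we have
\[
\Phi_s(t)=\tfrac12\arcsin(\sqrt t)^2\cdot s^2+O(s^3).
\]
\end{lemma}

\begin{proof}
For $n\geq1$ the coefficient of $t^n$ is $(s/2)_n^2/((s+\frac12)_n\,n!)$. It is $O(n^{-3/2})$ locally uniformly in $s$, and it is divisible by $s^2$. The divisibility of $\Phi_s(t)$ by $s^2$ persists under analytic continuation to $t<-1$. The coefficient of $s^2$ is
\[
\frac14\sum_{n\geq1}\frac{(n-1)!^2}{(1/2)_n\,n!}\,t^n=\frac14\sum_{n\geq1}\frac{(4t)^n}{n^2\binom{2n}{n}}=\frac12\arcsin(\sqrt t)^2,
\]
by Euler's series for the square of the arcsine.
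\end{proof}

\begin{theorem}\label{thm periods}
For $\Re(s)>-1/2$ we have the identities of meromorphic functions
\begin{align*}
\Ehyp_c(z,s)&=\frac1{\rho(s)}\int_{\Gamma_c\backslash c}G_s(z,w)\,d\ell(w)-\sum_{\gamma\in\Gamma_c\backslash\Gamma}\frac{\Phi_s\left(\cosh(d(\gamma z,c))^{-2}\right)}{\cosh(d(\gamma z,c))^s},\\
|\Gamma_w|\,\Eell_w(z,s)&=\frac1{\kappa(s)}G_s(z,w)-\sum_{\gamma\in\Gamma}\frac{\Phi_s\left(-\sinh(d(\gamma z,w))^{-2}\right)}{\sinh(d(\gamma z,w))^s}.
\end{align*}
Both sums converge absolutely and locally uniformly in this half-plane.
\end{theorem}

\begin{proof}
Let $\Re(s)>1$. Parametrize $c$ by the arc length $t$, measured from the foot of the perpendicular through $z$. Then $\cosh d(z,w)=\cosh r\cosh t$ with $r=d(z,c)$. We integrate \eqref{free} term by term, using
\[
\int_\R\cosh(t)^{-s-2n}\,dt=\frac{\sqrt\pi\,\Gamma(\frac s2)}{\Gamma(\frac{s+1}2)}\cdot\frac{(\frac s2)_n}{(\frac{s+1}2)_n}.
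\]
Together with the duplication formula this gives
\[
\int_cg_s(d(z,w))\,d\ell(w)=\rho(s)\cosh(r)^{-s}\left(1+\Phi_s(\cosh(r)^{-2})\right).
\]
Replace $z$ by $\gamma z$ and sum over $\Gamma_c\backslash\Gamma$. The left-hand side unfolds to $\int_{\Gamma_c\backslash c}G_s\,d\ell$. For real $s>1$ all terms are positive and this integral is finite, which justifies the computation and shows that $\Ehyp_c$ converges. This is the first identity.

Pfaff's transformation turns \eqref{free} into
\[
g_s(r)=\kappa(s)\sinh(r)^{-s}\left(1+\Phi_s(-\sinh(r)^{-2})\right),
\]
and summing over $\Gamma$ gives the second identity.

By Lemma \ref{lem Phi}, the two sums in the theorem are dominated, apart from finitely many terms, by the corresponding Eisenstein series at $\Re(s)+2$. So they are holomorphic for $\Re(s)>-1/2$, and the identities continue.
\end{proof}

At $s=0$ we have
\begin{equation}\label{gamma factors}
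\kappa(s)^{-1}=2\pi s\left(1-s\log2+O(s^2)\right),\qquad \rho(s)^{-1}=\pi s^2\left(1-2s\log2+O(s^2)\right),
\end{equation}
and Lemma \ref{lem Phi} and Theorem \ref{thm periods} give
\begin{align}
\Ehyp_c(z,s)&=\frac1{\rho(s)}\int_{\Gamma_c\backslash c}G_s(z,w)\,d\ell(w)-\frac{s^2}2\sum_{\gamma\in\Gamma_c\backslash\Gamma}\Pi(d(\gamma z,c))^2+O(s^3),\label{hyp master}\\
|\Gamma_w|\,\Eell_w(z,s)&=\frac1{\kappa(s)}G_s(z,w)+O(s^2).\label{ell master}
\end{align}

\section{Kronecker limit formulas}\label{sec KLF}

We now prove Theorems \ref{thm modular}, \ref{thm regular}, \ref{thm irregular} and \ref{thm level N}, one type of series at a time. For irregular $\Gamma$ we take $B$ from Proposition \ref{prop pole}. Diagonalizing this real symmetric tensor puts it into the form stated in Theorem \ref{thm irregular}. For regular $\Gamma$ we need the value of $G_s$ at $s=0$.

\begin{lemma}\label{lem H}
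If $\Gamma$ is regular, then $H_w$ exists, is unique up to a constant of absolute value $1$, and satisfies $\log|H_w(z)|=-2\pi G_0(z,w)$.
\end{lemma}

\begin{proof}
The kernel $G_0$ exists by Proposition \ref{prop pole}. By \eqref{G PDE}, the real function $-2\pi G_0(z,w)$ is harmonic away from $\Gamma w$ and has the singularity $|\Gamma_w|\log|z-\gamma w|$ at $\gamma w$. Since $\H$ is simply connected, it equals $\log|H_w|$ for a holomorphic function $H_w$ with the required zeros. It is $\Gamma$-invariant, and \eqref{G cusp} gives
\[
\log|H_w(\sigma_\fa z)|=2\pi\Epar_\fa(w,0)\,y+o(1).
\]
So $H_w$ is normalized. The quotient of two such forms is a Kronecker unit, hence constant.
\end{proof}

\subsection{The parabolic case}
For irregular $\Gamma$ the assertions of Theorem \ref{thm irregular} are contained in Proposition \ref{prop pole}. Let $\Gamma$ be regular. Then every $\Epar_\fa$ is holomorphic at $s=0$. By \eqref{E cusp}, its value is a $\Gamma$-invariant harmonic function of the form $\delta_{\fa\fb}+\beta_\fb y+o(1)$ at each cusp $\fb$, and this property determines it because $\U=0$. In particular the value is not constant if $h\geq2$.

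Put $S(z,s)=\sum_\fa\Epar_\fa(z,s)$ and $\psi_\fb=\sum_\fa\varphi_{\fa\fb}$. Then $S(\,\cdot\,,0)-1$ lies in $\U$, so $S(z,0)=1$ and $\psi_\fb(0)=0$. The coefficient $K(z)$ of $s$ in $S(z,s)$ therefore satisfies
\[
\Delta K=1=\Delta\log y,\qquad K(\sigma_\fb z)=\log y+\psi_\fb'(0)y+o(1).
\]
The first equation gives $K=\log(y|f_\Gamma|)$ with $f_\Gamma$ holomorphic and without zeros. As $K$ is $\Gamma$-invariant, $f_\Gamma$ is a form of weight $2$, and the second equation says that it is normalized. Uniqueness follows as in Lemma \ref{lem H}.

\subsection{The hyperbolic case}
For regular $\Gamma$ we insert \eqref{gamma factors} and Lemma \ref{lem H} into \eqref{hyp master} and obtain the formula in Theorem \ref{thm regular}. The group $\PSL_2(\Z)$ is regular by Lemma \ref{lem green}, and $H_w(z)=j(z)-j(w)$ has the defining properties. This proves Theorem \ref{thm modular}.

For irregular $\Gamma$ the expansions in Theorems \ref{thm irregular} and \ref{thm level N} follow from \eqref{gamma factors}, \eqref{hyp master} and Propositions \ref{prop pole} and \ref{prop level N}. Choose $z$ with $B(z,\,\cdot\,)\neq0$. Lemma \ref{lem period} then provides a closed geodesic for which the leading coefficient does not vanish.

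\begin{remark}
For closed $c$, the integral in Theorem \ref{thm modular} has a product expansion of Borcherds type. Let $j_n=e(-nz)+O(e(z))$ be the usual basis of modular functions, so that $j(z)-j(w)=e(-z)\exp(-\sum_{n\geq1}j_n(w)e(nz)/n)$ for large $y$. Define $b_c(n)$ by $\sum_{k\mid n}k\,b_c(k)=\int_{\Gamma_c\backslash c}j_n\,d\ell$, and let $\ell(c)$ be the length of $\Gamma_c\backslash c$. Then, above all translates of $c$,
\[
\int_{\Gamma_c\backslash c}\log|j(z)-j(w)|\,d\ell(w)=\log\Big|e(-\ell(c)z)\prod_{n\geq1}(1-e(nz))^{b_c(n)}\Big|.
\]
By a theorem of Duke, Imamo\u{g}lu and T\'oth \cite{DIT}, the sums of the $b_c(n)$ over the classes of a positive non-square discriminant are, up to a common factor, the coefficients of index $n^2$ of a mock modular form of weight $1/2$.
\end{remark}

\begin{example}
Theorem \ref{thm level N} explains the eta quotient in \cite[Theorem 1.4]{vPSV}. Let $N=pq$ and let $c$ be the imaginary axis. The Mellin transform of $u_N(iy)-n_\infty(u_N)y$ is
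\[
-(2\pi)^{-t}\Gamma(t)\zeta(t)\zeta(t+1)(1-p^{-t})(1-q^{-t}).
\]
Its value at $t=0$ is the regularized integral $\int_cu_N\,d\ell=\frac12\log p\log q$. Hence
\[
\Ehyp_c(z,s)=\frac6{(p-1)(q-1)}\log\left|\frac{\eta(z)\eta(Nz)}{\eta(pz)\eta(qz)}\right|\cdot s+O(s^2),
\]
in agreement with the case of discriminant $1$ of that theorem.
\end{example}

\subsection{The elliptic case}
The formula in Theorem \ref{thm regular} follows from \eqref{gamma factors}, \eqref{ell master} and Lemma \ref{lem H}. Those in Theorems \ref{thm irregular} and \ref{thm level N} follow in the same way from Propositions \ref{prop pole} and \ref{prop level N}, and the leading coefficient is non-zero for some $w$ since $B\neq0$. This completes the proofs of the theorems stated in the introduction.

\begin{example}
For $p\in\{2,3,5,7,13\}$ the group $\Gamma_0(p)$ is regular and has the Hauptmodul $t(z)=(\eta(z)/\eta(pz))^{24/(p-1)}$, which satisfies $t(-1/pz)=p^{12/(p-1)}/t(z)$. To normalize $t(z)-t(w)$ at the cusp $0$ we must multiply it by a real power of $t(z)$, and we find
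\[
|\Gamma_w|\,\Eell_w(z,s)=\left(\frac{p-1}{12\log p}\log|t(z)|\log|t(w)|-\log|t(z)-t(w)|\right)\cdot s+O(s^2).
\]
So the multiplier of $H_w$ has infinite order for almost all $w$, even in genus $0$.
\end{example}

\subsection{Cocompact groups}
If $h=0$, the spectral expansion of the resolvent gives
\[
G_s(z,w)=-\frac1{Vs(1-s)}+G(z,w)+O(s),
\]
where $G$ is the Green function of $\Gamma\backslash\H$ with mean value $0$. Inserting this and \eqref{gamma factors} into \eqref{hyp master} and \eqref{ell master} proves the remaining limit formulas.

\begin{theorem}\label{thm cocompact}
Let $\Gamma$ be cocompact, and let $\ell(c)$ be the length of $\Gamma_c\backslash c$. Then
\begin{align*}
\Ehyp_c(z,s)&=-\frac{\pi\ell(c)}V\left(s+(1-2\log2)s^2\right)\\
&\qquad+\Bigg(\pi\int_{\Gamma_c\backslash c}G(z,w)\,d\ell(w)-\frac12\sum_{\gamma\in\Gamma_c\backslash\Gamma}\Pi(d(\gamma z,c))^2\Bigg)\cdot s^2+O(s^3),\\
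|\Gamma_w|\,\Eell_w(z,s)&=-\frac{2\pi}V+2\pi\left(G(z,w)-\frac{1-\log2}V\right)\cdot s+O(s^2).
\end{align*}
\end{theorem}

The second expansion is the cocompact case of the formula of von Pippich \cite{vP}.

\begin{remark}
Since $e^{-sr}=(2\sinh r)^{-s}(1-e^{-2r})^s$, the Poincar\'e series $\sum_{\gamma\in\Gamma}e^{-s\,d(\gamma z,w)}$ equals $2^{-s}|\Gamma_w|\Eell_w(z,s)+O(s)$. For cocompact $\Gamma$ its value at $s=0$ is $-2\pi/V$, the inverse of the Euler characteristic. Dang and Rivi\`ere \cite{DR} proved this for all closed surfaces of negative curvature. Our results show that no topological formula exists in the presence of cusps. The value is $0$ if $m(\Gamma)=0$, it depends on $z$ and $w$ if $m(\Gamma)=1$, and for generic $z$ and $w$ there is a pole if $m(\Gamma)\geq2$.
\end{remark}

\end{document}
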